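\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{definition}[lemma]{DEFINITION}
\newtheorem{example}[lemma]{EXAMPLE}
\newtheorem{remark}[lemma]{REMARK}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\X}{\mathfrak X}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}

\title{Which compacts can be darned?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
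\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary compact set in a normal Bauer space to admit a darning, and we determine all darnings, both of the harmonic structure and of an associated diffusion. In the elliptic case, a compact with non-empty boundary can be darned if and only if it is thin at no more than one of its points.

Whenever a compact which is not absorbing can be darned, this can be done without changing the diffusion, time scale included, anywhere outside the compact. No symmetry or duality is assumed.
\end{abstract}

\section{Bauer spaces and diffusions}\label{intro}

To darn a compact $K$ is to collapse it to a point and to continue a given process through this point. One-point extensions by excursions go back to It\^o \cite{Ito} (see also \cite{Sal}). For processes which are symmetric or in weak duality, darning was developed in \cite{FT,CF,CP}, and it underlies Brownian motion on spaces of varying dimension \cite{CL}. There a reference measure singles out one process, and continuity of harmonic functions at the new point is not among the requirements.

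Hansen \cite{Ha} dispensed with the reference measure and required instead that the result be a Bauer space again. He showed that this can be achieved if $K$ is \emph{strongly stable}, that is, if $K$ lies in a $\mathcal P$-set $W$ and some strictly positive harmonic function on $W\sm K$ tends to zero at $K$. This excludes compacts which are thin at some point, compacts in $\R^d$ with infinitely many holes, and all compacts for the heat equation. The diffusion he obtains agrees with the given one outside a prescribed neighborhood of $K$; agreement on all of $X\sm K$ is shown for Brownian motion and unions of balls \cite[Theorem 2.2, Corollary 2.7, Remark 2.8]{Ha}.

In this paper we keep Hansen's setting and assume nothing about $K$. We characterize the compacts which can be darned (Theorem \ref{exist}), describe all darnings (Theorem \ref{class}), and find all Bauer diffusions which agree with the given one on the whole of $X\sm K$ (Theorem \ref{diff}).

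\begin{example}\label{basic}
Let $X$ be the topological sum of finitely many open subsets of Euclidean spaces, each carrying Brownian motion, and let $K\ne\emptyset$ be compact. We shall see that $K$ can be darned if and only if at most one point of $K$ is an irregular boundary point of $X\sm K$. If there is one such point, the darning is unique. If there is none, the darnings correspond to rays of positive harmonic functions near $K$, and those compatible with the Brownian time scale correspond to the integrable ones.
\end{example}

Let $X$ be a locally compact space with countable base and let $\V$ be a base of relatively compact open sets. We write $V\Subset U$ if $\ov V$ is a compact subset of $U$, and put $\V(U):=\{V\in\V\colon V\Subset U\}$. Positive means $\ge0$, $\|\cdot\|$ is the supremum norm, and $\mu(f):=\int f\,d\mu$.

For $V\in\V$, let $H_V$ be a kernel such that $H_V(x,\cdot)$ is carried by $\partial V$ if $x\in V$ and is the Dirac measure $\ve_x$ otherwise. A lower semicontinuous function $u>-\infty$ on an open set $U$ is \emph{hyperharmonic} if $H_Vu\le u$ on $V$ for all $V\in\V(U)$. It is \emph{harmonic} if $\pm u$ are hyperharmonic. Let $\Ha(U)$ be the space of harmonic functions on $U$.

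\begin{definition}[{\cite[Definition 1.4]{Ha}}]
We call $(H_V)_{V\in\V}$ a \emph{normal Bauer family}, and $(X,\Ha)$ a \emph{normal Bauer space}, if every $V\in\V$ has the following properties.
\begin{itemize}
\item[$(H_1)$] $H_WH_V=H_V$ for all $W\in\V$ contained in $V$.
\item[$(H_2)$] $H_V1=1$, and $H_V$ maps $\C(X)$ into itself.
\item[$(H_3)$] One can choose fundamental systems $\W(x)\subset\V(V)$ of neighborhoods of the points $x\in V$ so that the positive lower semicontinuous functions $u$ on $V$ with $H_Wu(x)\le u(x)$, $x\in V$, $W\in\W(x)$, separate the points of $V$.
\item[$(H_4)$] $H_Vf$ is continuous on $V$ for all bounded Borel functions $f$.
\end{itemize}
\end{definition}

An open set is a \emph{$\mathcal P$-set} if its points are separated by its positive hyperharmonic functions. A relatively compact open set is \emph{regular} if its Dirichlet problem is uniquely and positively solvable for continuous data. A continuous real hyperharmonic function $p\ge0$ on $U$ is a \emph{potential} if $0$ is its only positive harmonic minorant. It is \emph{strict} if two measures on $U$ are equal as soon as $\mu_1(p)=\mu_2(p)<\infty$ and $\mu_1(v)\le\mu_2(v)$ for all positive hyperharmonic $v$. Two potentials are \emph{compatible} if their difference is harmonic where both are defined.

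A \emph{diffusion} $\X=(X_t,\F_t,\PP^x)$ is a Hunt process whose paths are continuous in the one-point compactification of $X$. For open $U$, let $\tau_U:=\inf\{t\ge0\colon X_t\notin U\}$ and $p_U(x):=\EE^x\tau_U$. We call $\X$ a \emph{Bauer diffusion} if, for some base $\V$, the exit distributions $H_V$ satisfy $(H_2)$ and $(H_4)$, and each $p_V$ is real, continuous, and tends to zero at $\partial V$. A closed set $F$ is \emph{thin} at $z\in F$ if, $\PP^z$-a.s., the path avoids $F$ during some interval $(0,\delta)$. By the zero-one law, this event has probability $0$ otherwise.

We shall use the following known facts. For (F1), (F2), (F4) see \cite[Section~1]{Ha}; they rest on \cite{Bauer,BH,Hpert,Hstrict}.
\begin{itemize}
\item[(F1)] A normal Bauer space is locally connected. Hyperharmonicity is a local property, which may be tested as in $(H_3)$ with any choice of $\W$. Each $V\in\V$ is a regular $\mathcal P$-set whose Dirichlet problem is solved by $H_V$, and any base of regular $\mathcal P$-sets yields the same hyperharmonic functions. A hyperharmonic function on a relatively compact $\mathcal P$-set is positive if its lower limits at the boundary are positive (\emph{minimum principle}).
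\item[(F2)] The exit distributions of a Bauer diffusion form a normal Bauer family, and the $p_V$ are compatible strict potentials. Conversely, every normal Bauer family admits compatible strict continuous real potentials $p_V$, $V\in\V$, and for each such choice there is a unique Bauer diffusion with exit distributions $H_V$ and mean exit times $p_V$ \cite[Theorem 1.9]{Ha}.
\item[(F3)] A continuous function $h$ on $U$ is harmonic if and only if $h(X_{t\wedge\tau_{U'}})$ is a martingale for all open $U'\Subset U$ (chain exit times from sets in $\V(U)$). Hence $h(x)=\EE^xh(X_{\tau_U})$ if $U\Subset X$, $\tau_U<\infty$ a.s., and $h\in\C(\ov U)$ is harmonic on~$U$.
\item[(F4)] A closed set $F$ is not thin at $z\in\partial F$ if and only if there is a \emph{barrier}, that is, a strictly positive hyperharmonic function on $W\sm F$, for some open $W\ni z$, which tends to zero at $z$. If $U$ is regular and $\ov U$ lies in a $\mathcal P$-set, then $U^c$ has a barrier at every point of $\partial U$.
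\end{itemize}

From now on we fix a Bauer diffusion $\X$ on $X$, with base $\V$ and sheaf $\Ha$. By (F2), this covers every normal Bauer space.

\begin{lemma}\label{small}
{\rm(a)} $\|p_V\|\to0$ as $V\in\V$ shrinks to a point.

{\rm(b)} Every compact $K$ has an open neighborhood $U$ such that $p_{U\sm K}$ is bounded.
\end{lemma}

\begin{proof}
(a) If $V\Subset V'\in\V$, then $p_V=p_{V'}-H_Vp_{V'}$ is at most the oscillation of $p_{V'}$ on $\ov V$.

(b) Cover $K$ by the interiors of finitely many compacts $C_j\subset V_j\in\V$ with $\|p_{V_j}\|\le1/4$. As $U$ decreases to $K$ along a sequence, $1_{U\sm K}\downarrow0$. By $(H_4)$ and Dini's theorem, we find $U\subset\bigcup C_j$ with $H_{V_j}1_{U\sm K}\le1/4$ on $C_j$ for all $j$. For $y\in C_j$,
\[
\PP^y[\tau_{U\sm K}>1]\le\PP^y[\tau_{V_j}>1]+H_{V_j}1_{U\sm K}(y)\le1/2 .
\]
The Markov property now gives $p_{U\sm K}\le2$.
\end{proof}

\section{Darning of arbitrary compacts}\label{results}

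Let $K\ne\emptyset$ be compact in $X$ and let $X_0:=\{x_0\}\cup(X\sm K)$ be the quotient space in which $K$ has become a point $x_0$. The open neighborhoods of $x_0$ are the sets $\wh U:=\{x_0\}\cup(U\sm K)$, where $U\supset K$ is open. Since $K$ need not be connected, gluing of finitely many compacts is included.

\begin{definition}
A \emph{darning of $K$} is a sheaf $\Ha_0$ on $X_0$ which coincides with $\Ha$ on $X\sm K$ and makes $X_0$ a normal Bauer space. A \emph{darning of $\X$} is a Bauer diffusion $\X_0$ on $X_0$ such that $\X_0$ and $\X$, killed on leaving $X\sm K$, have the same law for every starting point in $X\sm K$.
\end{definition}

By (F3), the sheaf of a darning of $\X$ is a darning of $K$.

Let $\N$ be the family of relatively compact open sets $U\supset K$ for which $p_{U\sm K}$ is bounded. By Lemma \ref{small}, it contains all small open neighborhoods of $K$. Let $\N_r$ consist of those $U\in\N$ whose complement is thin at none of its points. With $T:=\inf\{t>0\colon X_t\in K\}$ we define, for $U\in\N$ and all $y\in U$,
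\[
E_Uf(y):=\EE^y[f(X_{\tau_U});\,\tau_U<T],\qquad
G_U\vp(y):=\EE^y\!\int_0^{T\wedge\tau_U}\!\vp(X_t)\,dt ,
\]
and $g_U:=E_U1$. Thus $g_U$ is the probability of escaping from $U$ before hitting $K$. \emph{When these functions are considered on $\wh U$, they are given the value $0$ at $x_0$.} For $V\Subset U$, the strong Markov property yields
\begin{equation}\label{smp}
E_U=E_VE_U,\qquad G_U=G_V+E_VG_U\qquad\text{on }V .
\end{equation}

A \emph{thin point} will be a point of $K$ at which $K$ is thin. We call $K$ \emph{stable} if it has no thin point, and \emph{absorbing} if paths starting in $K$ a.s.\ stay in $K$. Consider the following conditions.
\begin{itemize}
\item[(T)] $K$ has at most one thin point.
\item[(R)] $\N_r$ is a fundamental system of neighborhoods of $K$.
\item[(E)] There are $U\in\N$ and points $y_n\in U\sm K$ tending to $x_0$ such that $g_U(y_n)>0$ and $\limsup_n g_V(y_n)/g_U(y_n)<\infty$ for every $V\in\N$.
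\end{itemize}

\begin{theorem}\label{exist}
{\rm(1)} A darning of $K$ exists if and only if {\rm(T), (R)} and {\rm(E)} hold.

{\rm(2)} Suppose that $K$ is not absorbing, which is the case if $K$ lies in a $\mathcal P$-set. Then {\rm(E)} holds, and the following are equivalent.
\begin{itemize}
\item[\rm(a)] There is a darning of $K$.
\item[\rm(b)] There is a darning of $\X$.
\item[\rm(c)] Conditions {\rm(T)} and {\rm(R)} hold.
\end{itemize}
\end{theorem}

None of the three conditions follows from the other two (Example \ref{heat}). Recall that $\Ha$ is \emph{elliptic} if a positive harmonic function on a connected open set vanishes identically once it has a zero. The same is then true for positive hyperharmonic functions (see \cite[Section 2]{Ha}).

\begin{corollary}\label{elliptic}
Let $\Ha$ be elliptic and $\partial K\ne\emptyset$. Then $K$ can be darned, and so can $\X$, if and only if $K$ has at most one thin point. If $K$ is stable, there is a darning of $\X$ whose sheaf is elliptic.
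\end{corollary}

The darnings will be parametrized by the following objects.

\begin{definition}
A \emph{flux} is a family $\nu=(\nu_U)_{U\in\N}$ of finite measures $\nu_U$ on $\partial U$ such that $\nu_VE_U=\nu_U$ whenever $V\Subset U$.
\end{definition}

One may think of $\nu_U$ as the exit law from $U$ under a measure on excursions from~$K$. By (\ref{smp}), it suffices to define a flux on a fundamental system of neighborhoods. We write
\[
N_U:=\nu_U(1),\qquad \sigma_U:=\nu_U/N_U\quad\text{if }N_U>0 .
\]
For $V\Subset U$ we have $N_U=\nu_V(g_U)\le N_V$. So, if $\nu\ne0$, then $N_U>0$ for all small~$U$. Again by (\ref{smp}), the measures $\nu_VG_U$ increase, as $V$ shrinks to $K$, to a measure $\eta_U$ on $U\sm K$, and
\begin{equation}\label{eta}
\eta_U=\eta_V+\nu_VG_U,\qquad V\Subset U .
\end{equation}
In particular, $\eta_U$ is finite on compact subsets of $U\sm K$. We call $\nu$ \emph{integrable} if $\eta_U(1)<\infty$ for one, and hence for every, $U\in\N$.

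Each thin point $a$ defines a flux $\nu^a_U:=E_U(a,\cdot)$. As $U$ shrinks to $K$, we have $\tau_U\to0<T$ $\PP^a$-a.s. Therefore
\begin{equation}\label{thinflux}
\nu^a_U\to\ve_a\ \text{ weakly},\qquad\text{and}\qquad \eta_U=G_U(a,\cdot)\ \text{ for }\nu=\nu^a .
\end{equation}
So $\nu^a$ is non-zero and integrable, and different thin points yield fluxes which are not proportional. We call a flux \emph{admissible} if it is non-zero and proportional to $\nu^a$ for every thin point $a$. If $K$ is stable, this only means $\nu\ne0$.

Let $W$ be an open neighborhood of $x_0$ and let $h\in\C(W)$ be harmonic on $W\sm\{x_0\}$. If $U\in\N$ and $\wh U\Subset W$, then (F3), applied on $U\sm K$, gives
\begin{equation}\label{rep}
h-h(x_0)=E_U(h-h(x_0))\qquad\text{on }\wh U .
\end{equation}
Hence the number
\[
\nu\langle h\rangle:=\nu_U(h-h(x_0))
\]
does not depend on $U$. Let $\Ha^\nu(W)$ be the space of all such $h$ with $\nu\langle h\rangle=0$, and put $\Ha^\nu:=\Ha$ on $X\sm K$. This is an analogue of the zero flux condition of \cite{CF}; for flux in axiomatic potential theory see also \cite{Walsh}. If $N_U>0$, we define a kernel on $X_0$ by
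\begin{equation}\label{kernel}
H_U^\nu f:=E_Uf+(1-g_U)\,\sigma_U(f)\quad\text{on }\wh U,\qquad H^\nu_Uf:=f\quad\text{elsewhere}.
\end{equation}
The next theorem is proved in Section \ref{proof-class}.

\begin{theorem}\label{class}
If {\rm(R)} fails, $K$ has no darning. If {\rm(R)} holds, the darnings of $K$ are exactly the sheaves $\Ha^\nu$ with $\nu$ admissible, and two admissible fluxes give the same sheaf if and only if they are proportional. For $U\in\N_r$ with $N_U>0$, the set $\wh U$ is a regular $\mathcal P$-set for $\Ha^\nu$, and $H^\nu_U$ solves its Dirichlet problem.
\end{theorem}

\begin{remark}{\rm
A strongly stable compact is stable and lies in a $\mathcal P$-set, and the sublevel sets $U_r$ used in \cite{Ha} show that it satisfies (R). The fluxes are then the multiples of $(\sigma_r/r)$, where $(\sigma_r)$ is compatible in Hansen's sense, and (\ref{kernel}) is his formula for the kernels. If $K$ has a thin point $a$, the only possible darning restarts the diffusion from $a$ whenever it hits $K$.}
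\end{remark}

Fluxes are supplied by the following result, proved in Section \ref{proof-flux}.

\begin{proposition}\label{fluxes}
A non-zero flux exists if and only if {\rm(E)} holds. If $K$ is not absorbing, there is a non-zero integrable flux.
\end{proposition}

Finally, a pair $(\nu,\gamma)$ is \emph{admissible} if $\nu$ is an admissible integrable flux, $\gamma\in[0,\infty)$, and $\gamma=0$ in case $K$ has a thin point. Our last theorem is proved in Section \ref{proof-diff}.

\begin{theorem}\label{diff}
Suppose that {\rm(R)} holds. The darnings of $\X$ correspond bijectively to the admissible pairs, taken up to a common positive factor. The diffusion $\X_0$ belonging to $(\nu,\gamma)$ has the sheaf $\Ha^\nu$ and, for all small $U\in\N_r$,
\begin{equation}\label{time}
\EE_0^{x_0}\tau_{\wh U}=\frac{\eta_U(1)+\gamma}{N_U},\qquad
\EE_0^{x_0}\!\int_0^{\tau_{\wh U}}1_{\{x_0\}}(X_t)\,dt=\frac{\gamma}{N_U}.
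\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{exist}]
(1) By Theorem \ref{class}, a darning exists if and only if (R) holds and there is an admissible flux. By (\ref{thinflux}), there is an admissible flux if and only if (T) holds and there is a non-zero flux. Now apply Proposition \ref{fluxes}.

(2) If $K$ is absorbing, then $-1_K$ is hyperharmonic, and the minimum principle shows that $K$ does not lie in a $\mathcal P$-set. Let $K$ not be absorbing. Then (E) holds by Proposition \ref{fluxes}, and we know that (b)$\Rightarrow$(a)$\Rightarrow$(c). Assume (c). If $a$ is a thin point, $(\nu^a,0)$ is admissible. If $K$ is stable, Proposition \ref{fluxes} yields an admissible pair $(\nu,0)$. So (b) follows from Theorem \ref{diff}.
\end{proof}

\section{Proof of Theorem \ref{class}}\label{proof-class}

The role of thin points comes from part (b) of the next lemma. It is a variant of the description of harmonic measures near irregular points due to Frostman and, for harmonic spaces, to Boboc and Cornea \cite{BC}. We give a direct proof.

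\begin{lemma}\label{key}
Let $U\in\N$, let $f,\vp$ be bounded Borel functions, and let $u:=E_Uf+G_U\vp$.
\begin{itemize}
\item[\rm(a)] $u$ is continuous on $U\sm K$, and $E_Uf$ is harmonic there.
\item[\rm(b)] $u$ is continuous on $\wh U$ if and only if $u(a)=0$ for every thin point $a$.
\item[\rm(c)] If $U\in\N_r$ and $f$ is continuous, then $u(y)\to f(z)$ as $y\to z\in\partial U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $W\in\V(U\sm K)$,
\begin{equation}\label{local}
u(y)-H_Wu(y)=\EE^y\!\int_0^{\tau_W}\vp(X_t)\,dt,\qquad y\in W .
\end{equation}
The claim follows from $(H_4)$ and Lemma \ref{small}(a).

(b) Fix $z\in K$ and put $\tilde u:=1_{U\sm K}u$. Let $W_n\in\V(U)$ decrease to $z$, and let $\tau_n:=\tau_{W_n}$ and $T_n:=\inf\{t\ge\tau_n\colon X_t\in K\}$. Under $\PP^z$, we have $0<\tau_n\downarrow0$, hence $T_n\downarrow T$. Moreover, $\tilde u(X_{\tau_n})=\EE^z[\Phi_n\mid\F_{\tau_n}]$, where
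\[
\Phi_n:=f(X_{\tau_U})1_{\{\tau_U<T_n\}}+\int_{\tau_n}^{T_n\wedge\tau_U}\vp(X_t)\,dt .
\]
Since $\tau_U=T<\infty$ is impossible, $\Phi_n$ converges a.s.\ to a variable $\Phi$ with $\EE^z\Phi=u(z)$. The convergence is dominated, because $\EE^z(T_1\wedge\tau_U)\le\|p_{W_1}\|+\|p_{U\sm K}\|$. By backward martingale convergence and the zero-one law, $\EE^z[\Phi\mid\F_{\tau_n}]\to u(z)$ in $L^1$. Thus
\begin{equation}\label{fine}
\tilde u(X_{\tau_n})\to u(z)\qquad\text{in }L^1(\PP^z).
\end{equation}
For $y\in W_n\sm K$, the strong Markov property gives
\[
|u(y)|\le\|\vp\|\,\|p_{W_n}\|+H_{W_n}|\tilde u|(y).
\]
The last term is continuous at $z$. Letting $y\to z$ and then $n\to\infty$, we obtain
\[
\limsup_{y\to z,\ y\notin K}|u(y)|\le|u(z)| .
\]
Clearly $u(z)=0$ if $z$ is not thin. So, if $u$ vanishes at the thin points, then $u(y)\to0$ as $y\to x_0$, by compactness of $K$.

Conversely, let $z$ be thin. Then a.s.\ $X_{\tau_n}\to z$ and $X_{\tau_n}\notin K$ for large $n$. By (\ref{fine}), $u(z)$ is a limit of values of $u$ at points of $U\sm K$ tending to $z$. So continuity at $x_0$ forces $u(z)=0$.

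(c) Let $z\in W\in\V(X\sm K)$ and $v(y):=\PP^y[\tau_W\le\tau_U]$. For $z\in W'\in\V(W)$, we have $v\le H_{W'}v$ on $W'$. Here $H_{W'}v(z)$ is the $\PP^z$-probability that $U^c$ is not visited during $[\tau_{W'},\tau_W)$. It tends to $0$ as $W'$ shrinks to $z$, since $U^c$ is not thin at $z$. By $(H_4)$, $v(y)\to0$ as $y\to z$. It remains to note that, on $U\cap W$,
\[
|E_Uf-f(z)|\le\sup_{W\cap\partial U}|f-f(z)|+2\|f\|v,\qquad G_U1\le p_W+\|p_{U\sm K}\|\,v,
\]
and to let $W$ shrink to $z$.
\end{proof}

Let $\nu$ be a flux and $N_U>0$. For $h$ as in (\ref{rep}), that formula and (\ref{kernel}) yield
\begin{equation}\label{defect}
H^\nu_Uh-h=(1-g_U)\,\nu\langle h\rangle/N_U\qquad\text{on }\wh U .
\end{equation}
In particular, $H^\nu_Uh=h$ on $\wh U$ if and only if $\nu\langle h\rangle=0$.

\begin{lemma}\label{pot}
Let $\nu$ be admissible, $U\in\N$ and $N_U>0$. Let $\vp\ge0$ be a bounded Borel function with $\eta_U(\vp)<\infty$, and let $\beta\ge0$, where $\beta=0$ if $K$ has a thin point. Then
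\[
s_U=s_U^{\vp,\beta}:=G_U\vp+c_U(1-g_U),\qquad c_U:=(\eta_U(\vp)+\beta)/N_U,
\]
is continuous and positive on $\wh U$. For $V\in\N$, $V\Subset U$, and $W\in\V(U\sm K)$,
\begin{equation}\label{sub}
s_U-H^\nu_Vs_U=s_V\ \text{ on }\wh V,\qquad
s_U-H_Ws_U=\EE^{\textstyle\cdot}\!\int_0^{\tau_W}\vp(X_t)\,dt\ \text{ on }W .
\end{equation}
\end{lemma}

\begin{proof}
If $a$ is thin, then $c_U=G_U\vp(a)/g_U(a)$, by (\ref{thinflux}). So $G_U\vp-c_Ug_U$ vanishes at $a$, and continuity follows from Lemma \ref{key}. By (\ref{eta}),
\[
\nu_V(s_U)=\eta_U(\vp)-\eta_V(\vp)+c_U(N_V-N_U)=(c_U-c_V)N_V .
\]
By (\ref{smp}), $E_Vs_U=G_U\vp-G_V\vp+c_U(g_V-g_U)$ on $\wh V$. Inserting both equalities into (\ref{kernel}) we get the first identity. The second one is (\ref{local}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
(1) Let (R) hold and let $\nu$ be admissible. Take any sequence $U_1\Supset U_2\Supset\cdots$ in $\N_r$ which shrinks to $K$ and satisfies $N_{U_1}>0$. We claim that the kernels $H^\nu_{U_n}$ and $H_W$, $W\in\V(X\sm K)$, form a normal Bauer family on the base
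\begin{equation}\label{base}
\V_0:=\{\wh U_n\colon n\ge1\}\cup\V(X\sm K).
\end{equation}
Only the sets $\wh U$, $U=U_n$, have to be examined. Let $f$ be a bounded Borel function and $h:=H^\nu_Uf$. On $\wh U$,
\[
h=\sigma_U(f)+E_U(f-\sigma_U(f)).
\]
If $a$ is thin, then $E_U(a,\cdot)$ is a multiple of $\sigma_U$, so the last term vanishes at $a$. Hence Lemma \ref{key} yields $(H_2)$ and $(H_4)$, and it shows that $h$ is harmonic on $U\sm K$.

To prove $(H_1)$ we may take $f$ continuous. If $W\in\V(X\sm K)$ and $W\subset U$, then $H_Wh=h$, since $W$ is regular. If $m>n$, then
\[
\nu\langle h\rangle=\nu_{U_m}E_U(f-\sigma_U(f))=\nu_U(f-\sigma_U(f))=0,
\]
and therefore $H^\nu_{U_m}h=h$, by (\ref{defect}).

For $(H_3)$, let $\W(x_0):=\{\wh U_m\colon m>n\}$ and, for $y\in U\sm K$, let $\W(y)$ consist of all sets in $\V(U\sm K)$ containing $y$. Let $x,y\in\wh U$ be different, say $y\ne x_0$. Choose $W\in\W(y)$ with $x\notin W$, and put $s:=s_U^{1_W,0}$ and $s':=H_Ws$. By (\ref{sub}), $s$ satisfies the inequalities in $(H_3)$. The function $s'$ is continuous, positive, at most $s$, equal to $s$ outside $W$, and harmonic on $W$. So it is hyperharmonic on $U\sm K$, by (F1), and $\sigma_{U_m}(s')\le s'(x_0)$ for $m>n$. Since $s(x)=s'(x)$ and $s(y)-s'(y)=p_W(y)>0$, one of the functions $s,s'$ separates $x$ and $y$ (this device is from \cite[Proposition 1.5]{Ha}).

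The claim is proved, and the sheaf of our family is $\Ha^\nu$, by (\ref{defect}). Since $U_1$ was arbitrary, the last statement of the theorem follows from (F1).

(2) Conversely, let $\Ha_0$ be a darning. Choose $U_1\Supset U_2\Supset\cdots$ in $\N$, shrinking to $K$, such that each $\wh U_n$ is regular for $\Ha_0$ and has its closure in a $\mathcal P$-set. Barriers at points of $\partial U_n$ are the same for $\Ha_0$ and $\Ha$. So $U_n\in\N_r$, by (F4), and (R) holds.

Write $E_n,g_n$ for $E_{U_n},g_{U_n}$, and let $\sigma_n$ be the harmonic measure of $x_0$ for $\wh U_n$. It is a probability measure on $\partial U_n$. Let $h$ be the solution of the Dirichlet problem on $\wh U_n$ for $f\in\C(\partial U_n)$. By (F3),
\begin{equation}\label{sol}
h=\sigma_n(f)+E_n(f-\sigma_n(f))\qquad\text{on }\wh U_n .
\end{equation}
This function is continuous at $x_0$, and $\sigma_m(h)=h(x_0)$ for $m>n$. Using Lemma~\ref{key}(b) and varying $f$, we conclude that, for thin $a$ and $m>n$,
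\begin{equation}\label{prop}
E_n(a,\cdot)=g_n(a)\,\sigma_n,\qquad \sigma_mE_n=\sigma_m(g_n)\,\sigma_n .
\end{equation}

We next show that $b_m:=\sigma_m(g_1)>0$ for $m\ge2$. Otherwise $g_1=0$ on the support $S$ of $\sigma_m$. Let $s\ge0$ be hyperharmonic on $\wh U_1$, and let $c$ be real with $0\le c\le s(x_0)$. The function $s-c(1-g_1)$ is hyperharmonic on $U_1\sm K$. Its lower limits at $x_0$ and, by Lemma \ref{key}(c), at $\partial U_1$ are positive. So it is positive, and we obtain $s\ge s(x_0)$ on $S$. Since $\sigma_m(s)\le s(x_0)$ and $s$ is lower semicontinuous, it follows that $s=s(x_0)$ on $S$. Thus no $s$ separates $x_0$ from a point of $S$, although $\wh U_1$ is a $\mathcal P$-set. This is a contradiction.

Let $m>n\ge2$. Applying the measures in (\ref{prop}) to $g_1$ and using (\ref{smp}), we see that $g_1(a)=g_n(a)b_n$ and $b_m=\sigma_m(g_n)b_n$. Hence $\nu_{U_n}:=\sigma_n/b_n$, $n\ge2$, defines a non-zero flux, and $\nu^a=g_1(a)\nu$ for every thin point $a$. So $\nu$ is admissible. By (\ref{sol}), $H^\nu_{U_n}$ solves the Dirichlet problem for $\Ha_0$ on $\wh U_n$. By (F1) and (\ref{defect}), $\Ha_0=\Ha^\nu$.

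(3) Proportional fluxes clearly give the same sheaf. Suppose that $\nu,\nu'$ are admissible and $\Ha^\nu=\Ha^{\nu'}$. Then $H^\nu_U=H^{\nu'}_U$, and hence $\nu'_U=\lambda_U\nu_U$ with $\lambda_U>0$, for all small $U\in\N_r$. Applying $E_U$ to $\nu'_V=\lambda_V\nu_V$, $V\Subset U$, we get $\lambda_V=\lambda_U$.
\end{proof}

\section{Proof of Proposition \ref{fluxes} and Corollary \ref{elliptic}}\label{proof-flux}

Step (1) below adapts the compactness argument of \cite[Proposition 2.4]{Ha}. Step (3) is an elementary form of Maisonneuve's exit systems \cite{Mais}.

\begin{proof}[Proof of Proposition \ref{fluxes}]
(1) Assume (E), and let $U=U_0\Supset U_1\Supset\cdots$ shrink to $K$. For fixed $k$ and large $n$, the measures $E_{U_k}(y_n,\cdot)/g_U(y_n)$ on the compact $\partial U_k$ have bounded mass. Along a diagonal subsequence they converge weakly to measures $\nu_{U_k}$, and $\nu_{U_0}(1)=1$. For $j<k$, the function $E_{U_j}f$ is continuous on $\partial U_k$. So (\ref{smp}) passes to the limit and yields $\nu_{U_k}E_{U_j}=\nu_{U_j}$.

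(2) Let $\nu\ne0$ be a flux, and let $U_0\Supset U_1\Supset\cdots$ in $\N$ shrink to $K$, with $N_{U_0}>0$. Write $g_k,N_k$ for $g_{U_k},N_{U_k}$. Since $\nu_{U_n}(g_k)=N_k$ for $k<n$, comparison of the integrals shows that there is a point $y_n\in\partial U_n$ with
\[
\sum_{1\le k<n}2^{-k}g_k(y_n)/N_k<g_0(y_n)/N_0 .
\]
Then $g_0(y_n)>0$ and $g_k(y_n)/g_0(y_n)\le2^kN_k/N_0$ for $n>k$. As $g_V\le g_k$ on $U_k$ if $U_k\Subset V$, this proves (E).

(3) Let $\mu$ be a probability measure on $K$. For $V\in\N$, put $S_1:=\tau_V$ and
\begin{gather*}
R_k:=\inf\{t\ge S_k\colon X_t\in K\},\qquad S_{k+1}:=\inf\{t\ge R_k\colon X_t\notin V\},\\
L_k:=\sup\{t\le S_k\colon X_t\in K\}\quad\text{on }\{S_k<\infty\}.
\end{gather*}
Under $\PP^\mu$, the disjoint intervals $(L_k,R_k)$ with $S_k<\infty$ are the excursions from $K$ which leave $V$. Define
\begin{equation}\label{natural}
\nu_V(f):=\sum_{k\ge1}\EE^\mu\bigl[e^{-L_k}f(X_{S_k});\,S_k<\infty\bigr].
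\end{equation}
Let $V\Subset U\in\N$. An excursion which leaves $U$ has left $V$ before, and $L_k$ is $\F_{S_k}$-measurable. So the strong Markov property at the times $S_k$ gives $\nu_VE_U=\nu_U$.

Let $Q_\alpha$ be the resolvent of $\X$ killed on leaving $U\sm K$. On $U\sm K$,
\[
G_U1=Q_11+Q_1G_U1\le C\,Q_11,\qquad C:=1+\|p_{U\sm K}\|,
\]
and $Q_11(y)\le\EE^y[1-e^{-T}]$. Therefore
\begin{align*}
\nu_V(G_U1)&\le C\sum_k\EE^\mu\bigl[e^{-L_k}(1-e^{-(R_k-S_k)});\,S_k<\infty\bigr]\\
&\le C\sum_k\EE^\mu\bigl[e^{-L_k}-e^{-R_k};\,S_k<\infty\bigr]\le C .
\end{align*}
The function $G_U1$ is continuous and strictly positive on $\partial V$. So $\nu_V$, and with it $\nu_U$, is finite, and $\nu$ is an integrable flux. If $K$ is not absorbing, we can choose $\mu$ so that the path enters $X\sm K$ with positive probability. Then $\nu\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{elliptic}]
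If $K$ were absorbing, $1_{X\sm K}$ would be hyperharmonic. By ellipticity, $K$ would be a union of components of $X$, and $\partial K=\emptyset$. So $K$ is not absorbing.

By \cite[Lemma 5.1]{Ha}, every point of an elliptic space has arbitrarily small stable compact neighborhoods. Given $U\in\N$, cover $\partial U$ by finitely many stable compacts which do not meet $K$, and remove them from $U$. The remaining set belongs to $\N_r$. Thus (R) holds, and the first statement follows from Theorem \ref{exist}.

Let $K$ be stable. We define $\nu$ by (\ref{natural}), where $\mu$ has support $K$ and an atom at a point from which $X\sm K$ can be reached. By Theorem \ref{diff}, it suffices to show that $\Ha^\nu$ is elliptic, that is, that the zero set of a positive $h\in\Ha^\nu(W)$ is open. Only a zero at $x_0$ needs attention.

So let $h(x_0)=0$, and choose $U\in\N$ with $\wh U\Subset W$ such that every component of $U$ meets $K$. Assume that $h$ is not identically zero on $\wh U$. Then $h>0$ on some component $D$ of $U\sm K$. Take $V\in\N$, $V\Subset U$, with $O:=D\sm\ov V\ne\emptyset$. The probability of entering the open set $O$ before $\tau_U$ is hyperharmonic on $U$ and equals $1$ on $O$. Hence it is strictly positive on the component of $U$ containing $D$, which is charged by $\mu$. So, with positive $\PP^\mu$-probability, some excursion reaches $O$ without leaving $U$. Until then it runs in $D$, and thus it leaves $V$ at a point of $D$. It follows that $\nu\langle h\rangle=\nu_V(h)>0$, a contradiction.
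\end{proof}

\section{Proof of Theorem \ref{diff}}\label{proof-diff}

We first produce the potentials which are needed in (F2).

\begin{lemma}\label{strict}
Let {\rm(R)} hold, let $(\nu,\gamma)$ be admissible, $U\in\N_r$ and $N_U>0$. Then $q_U:=s_U^{1,\gamma}$ is a strict continuous real potential on $\wh U$ with respect to $\Ha^\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{pot}, all functions $s_U^{\vp,\beta}$ considered there are continuous and hyperharmonic. The function $q:=q_U$ tends to zero at $\partial U$, by Lemma \ref{key}(c). So it is a potential, by the minimum principle. It is strictly positive, since $G_U1>0$ on $U\sm K$ and hence $\eta_U(1)>0$.

Let $\mu_1,\mu_2$ be measures on $\wh U$ with $\mu_1(q)=\mu_2(q)<\infty$ and $\mu_1(v)\le\mu_2(v)$ for all positive hyperharmonic $v$. If $0\le\vp\le1$, then $q=s_U^{\vp,0}+s_U^{1-\vp,\gamma}$. Therefore $\mu_1$ and $\mu_2$ agree on
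\[
s_U^{\vp,0}=G_U\vp+(1-g_U)\,\eta_U(\vp)/N_U .
\]
By linearity, they agree on the right side for every bounded Borel function $\vp$.

Let $\psi\ge0$ be continuous with compact support in $U\sm K$, and let $Q_\alpha$ be the resolvent used in Section \ref{proof-flux}. Put $\psi_\alpha:=\alpha Q_\alpha\psi$ and $\vp_\alpha:=\alpha(\psi-\psi_\alpha)$. On $U\sm K$, we have $G_U\vp_\alpha=\psi_\alpha$, by the resolvent equation, and $\psi_\alpha\to\psi$ pointwise as $\alpha\to\infty$. There is a constant $C$ with $\psi\le CG_U1$, and then $\psi_\alpha\le CG_U1\le Cq$.

Fix $V\in\N$, $V\Subset U$, with $\psi=0$ on $\ov V$. Then $\psi_\alpha\le E_V\psi_\alpha$ on $V\sm K$. Since $\eta_U$ is finite, we obtain
\[
0\le\eta_U(\vp_\alpha)=\lim_{V'\downarrow K}\nu_{V'}(\psi_\alpha)\le\nu_V(\psi_\alpha).
\]
The right side is at most $N_V\|\psi\|$ and tends to $\nu_V(\psi)=0$. Also $1-g_U\le q/q(x_0)$. So the functions $s_U^{\vp_\alpha,0}$ tend to $\psi$ on $\wh U$ and are dominated by a multiple of $q$. Hence $\mu_1(\psi)=\mu_2(\psi)$. Thus $\mu_1=\mu_2$ on $U\sm K$, and $\mu_1(q)=\mu_2(q)$ gives equality at $x_0$.
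\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
(1) Let $(\nu,\gamma)$ be admissible and let $\V_0$ be as in (\ref{base}). We assign $q_{U_n}$ to $\wh U_n$ and $p_W$ to $W\in\V(X\sm K)$. These potentials are strict, by Lemma \ref{strict} and (F2). They are compatible, by (\ref{sub}): for $m>n$, the difference $q_{U_n}-q_{U_m}=H^\nu_{U_m}q_{U_n}$ is harmonic on $\wh U_m$, and for $W'\in\V(W\cap U_n)$,
\[
q_{U_n}-H_{W'}q_{U_n}=p_{W'}=p_W-H_{W'}p_W\qquad\text{on }W'.
\]
By (F2), there is a Bauer diffusion $\X_0$ on $X_0$ with the kernels of our family as exit distributions and these potentials as mean exit times. Killed on leaving $X\sm K$, both $\X_0$ and $\X$ are Bauer diffusions on $X\sm K$ with the data $H_W,p_W$, $W\in\V(X\sm K)$. By the uniqueness in (F2), they have the same law. So $\X_0$ is a darning of $\X$.

(2) Conversely, let $\X_0$ be a darning of $\X$. By Theorem \ref{class}, its sheaf is $\Ha^\nu$ for an admissible $\nu$. Let $U\in\N_r$ be so small that $N_U>0$ and $\X_0$ has bounded mean exit time from $\wh U$. By (F3), its exit distribution from $\wh U$ is $H^\nu_U$. With $t_U:=\EE_0^{x_0}\tau_{\wh U}$, the strong Markov property gives
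\begin{equation}\label{mean}
\EE_0^y\tau_{\wh U}=G_U1(y)+(1-g_U(y))\,t_U,\qquad y\in\wh U .
\end{equation}
For $V\in\N_r$, $V\Subset U$, it also gives $t_U=t_V+\sigma_V(G_U1+(1-g_U)t_U)$, that is,
\begin{equation}\label{rec}
N_Ut_U=N_Vt_V+\nu_V(G_U1).
\end{equation}
Letting $V$ shrink to $K$, we see that $\nu$ is integrable and that
\[
N_Ut_U=\gamma+\eta_U(1),\qquad\gamma:=\lim_{V\downarrow K}N_Vt_V\in[0,\infty).
\]
If $K$ has a thin point $a$, the numbers $N_V$ are bounded, since $\nu$ is a multiple of $\nu^a$. Moreover, $t_V\to0$, by Lemma \ref{small}(a) for $\X_0$. So $\gamma=0$ in this case, and $(\nu,\gamma)$ is always admissible.

We have proved the first formula in (\ref{time}). It shows that $\X_0$ determines $\gamma$ once $\nu$ is normalized, and that the diffusion constructed in (1) leads back to the pair it came from. By (\ref{mean}), the mean exit time of $\X_0$ from $\wh U$ is $q_U$. So $(\nu,\gamma)$ determines $\X_0$, by the uniqueness in (F2).

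Finally, repeat the derivation of (\ref{rec}) with $\int_0^{\tau_{\wh U}}\vp(X_t)\,dt$ in place of $\tau_{\wh U}$, where $\vp\ge0$ is bounded with compact support in $U\sm K$. The term corresponding to $t_V$ vanishes for small $V$. So this integral has the mean $\eta_U(\vp)/N_U$ under $\PP_0^{x_0}$. Letting $\vp\uparrow1_{U\sm K}$ we obtain the second formula in (\ref{time}).
\end{proof}

\section{Appendix: Brownian motion and the heat equation}\label{appendix}

We return to Example \ref{basic}. Corollary \ref{elliptic} applies to every compact $K\ne\emptyset$, and the thin points are the irregular boundary points of $X\sm K$ lying in $K$. So two points of $\R^2$ cannot be glued, and a segment in $\R^3$ cannot be darned. For Lebesgue's thorn
\[
\{0\}\cup\{(x_1,x')\in\R\times\R^2\colon0<x_1\le1,\ |x'|\le e^{-1/x_1}\},
\]
which is thin at $0$ only, Brownian motion has exactly one darning. For the stable compact with infinitely many holes in \cite[Section 5]{Ha}, it has an elliptic darning.

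\begin{proposition}\label{bm}
In Example \ref{basic}, let $K$ be stable and fix $U\in\N_r$. Assigning to $\nu$ the Lebesgue density $k$ of $\eta_U$ defines a linear bijection from the cone of fluxes onto the cone of positive harmonic functions on $U\sm K$ which tend to zero at $\partial U$. The flux $\nu$ is integrable if and only if $k$ is.
\end{proposition}

\begin{proof}
Let $A:=U\sm K$, and let $\Gamma\lambda$ denote the Green potential on $A$ of a measure $\lambda$. By symmetry of the Green function, it is the density of $\lambda G_U$. For $V\in\N$, $V\Subset U$, let $B_Vs$ be the balayage on $A\sm V$ of a positive superharmonic function $s$ on $A$. We use classical facts (see \cite{Doob}): $B_Vs$ depends only on $s|_{A\sm V}$; it is at most $s$, equals $s$ on $A\sm\ov V$, and equals $E_Vs$ on $V\sm K$; and $B_V\Gamma\lambda=\Gamma(\lambda E_V)$ if $\lambda$ is carried by $V\sm K$.

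Let $\nu$ be a flux and $k_V:=\Gamma\nu_V$. For $V'\Subset V$, we have $k_V=B_Vk_{V'}$. So the density $k=\sup_Vk_V$ of $\eta_U$ equals $k_V$ on $A\sm\ov V$. Hence $k$ is harmonic on $A$ and tends to zero at the regular boundary $\partial U$. Moreover, $\Gamma\nu_V=B_Vk$, so that $k$ determines $\nu$.

Conversely, let $k$ be such a function. Then $B_Vk$ tends to zero at $\partial U$ and, by Lemma \ref{key}(b), at $K$. It is harmonic outside $\partial V$. So $B_Vk=\Gamma\nu_V$ for a finite measure $\nu_V$ on $\partial V$. Since $B_VB_{V'}k=B_Vk$ for $V'\Subset V$, these measures form a flux, and its density is $k$. The last statement is clear.
\end{proof}

The next example shows that the modification near $K$ in \cite[Corollary 2.7]{Ha} cannot be avoided if the harmonic darning is prescribed.

\begin{example}{\rm
In polar coordinates of $\R^2$, let $D:=\{0<r<1,\ 0<\theta<\pi/2\}$, $K:=\{r\le2\}\sm D$ and $U:=\{r<3\}$. The compact $K$ is stable and has one hole, so it is strongly stable \cite[Proposition 5.4]{Ha}. Let $k:=(r^{-2}-r^2)\sin2\theta$ on $D$ and $k:=0$ on $\{2<r<3\}$. By Proposition \ref{bm}, $k$ defines a darning of $K$. Since $\int_Dk=\infty$, this darning is not the sheaf of any darning of Brownian motion.}
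\end{example}

\begin{example}\label{heat}{\rm
Consider the heat equation on $\R^2$, with the diffusion $s\mapsto(x+B_s,t-s)$, where $B$ is linear Brownian motion. No compact is absorbing, so (E) always holds. Every compact is thin at its lowest points. Since $\limsup_{s\to0}\pm B_s/s=\infty$, a path starting on a non-horizontal line crosses it immediately. Hence every convex compact satisfies (R): use convex polygons without horizontal edges.

(a) The triangle $\Delta:=\{|x|\le t\le1\}$ is thin at the origin only. So the diffusion has exactly one darning.

(b) The square $[0,1]^2$ satisfies (R) and (E), but not (T).

(c) The set $K:=\{(x,|x|)\colon|x|\le1\}$ is thin at the origin only, but violates (R). Indeed, let $U\supset K$ be open with $(0,1/2)\notin U$, and let $w$ be a lowest point of $\Delta\sm U$. Then $w$ is an interior point of $\Delta$, so a path starting at $w$ runs in $U$ for a while. Thus $U^c$ is thin at $w$.

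Finally, a compact component of a normal Bauer space, such as a circle with Brownian motion, satisfies (T) and (R), but not (E).}
\end{example}

\end{document}
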